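\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Stable Limits of Brill--Noether Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As a curve $C$ degenerates, the variety $G^r_d(C)$ has several known limits: the space of Eisenbud and Harris, and the space of Osserman, which by a theorem of Liu can have components made of crude series. Being of general type, it also has a canonical limit, the stable limit of Koll\'ar, Shepherd-Barron and Alexeev. We determine this limit, in every rank and dimension, when $C$ degenerates to a general chain of smooth curves. It does not depend on the smoothing, it has no crude components, and it maps birationally to the limit of $W^r_d(C)$. Its components are classified by flags of partitions in a rectangle.
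\end{abstract}

\maketitle

\section{Introduction}
We work over $\C$. Fix integers $g\ge2$, $r\ge0$ and $d$, write
$$k:=r+1,\qquad b:=g-d+r,\qquad \rho:=g-kb,$$
and assume $0<\rho<g$. For a general curve $C$ of genus $g$, the variety $G^r_d(C)$ of linear series is smooth and irreducible of dimension $\rho$, and is birational to $W^r_d(C)\subset\Pic^d(C)$ \cite{ACGH}.

Limit linear series were invented to describe what happens to $G^r_d(C)$ when $C$ degenerates to a curve $X$ of compact type. Eisenbud and Harris \cite{EH} constructed one limit, which was later put into proper families \cite{MO}. For curves with two components, Osserman \cite{Os} constructed another, and asked whether refined series are dense in it. Liu \cite{Liu} showed that they need not be, and classified the vanishing sequences of the crude components. So even the number of components of the limit depends on the construction.

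There is a limit that involves no choices. A very general Jacobian is simple, so $G^r_d(C)$ is of general type. Its canonical model therefore has, in any one-parameter family, a unique \emph{stable limit}: a semi-log canonical variety with ample canonical class \cite{Ko}. (If $d\le g-2$, the canonical model is $G^r_d(C)$ itself. Indeed, by adjunction the canonical class is numerically $k\theta+(b-k)\sigma$, with $\sigma$ the ample Pl\"ucker class.) In general, finding a stable limit requires a base change and a run of the minimal model program, and the result depends on the family. In this paper we find the stable limit for Brill--Noether varieties.

Let $X$ be a stable curve of compact type and genus $g$, with components $Y_v$. A \emph{limit linear series} on $X$ is a collection of linear series of dimension $r$ and degree $d$, one on each $Y_v$, with the following property. At every node, the increasing vanishing sequences $a'$ and $a''$ on the two branches satisfy $a'_i+a''_{r-i}\ge d$ for $0\le i\le r$. The series is \emph{refined} if equality always holds, and \emph{crude} otherwise. We call a connected component of the space of refined series with given vanishing sequences a \emph{refined stratum}.

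\begin{defn}
The curve $X$ is \emph{Petri general} if the following holds for every $Y_v$ and every choice of vanishing sequences at the nodes on $Y_v$: the subscheme of $G^r_d(Y_v)$ where the vanishing is exactly the chosen one is empty or smooth of the expected dimension.
\end{defn}

Let $\cX\to B$ be a versal deformation of $X$, where $B$ is smooth and affine and $X$ lies over $0\in B$. We replace $B$ by an \'etale neighborhood of $0$ whenever convenient.

\begin{thm}\label{main1}
Suppose $X$ is Petri general. Then the canonical models of the varieties $G^r_d(C)$, for the smooth fibers $C$ of $\cX$, extend to a family $\cS\to B$ of stable varieties. In particular, all smoothings of $X$ give the same stable limit $S^r_d(X):=\cS_0$. There is a natural morphism $S^r_d(X)\to\prod_v\Pic^d(Y_v)$, and every component of $S^r_d(X)$ is birational to a refined stratum of log general type.
\end{thm}

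We call $X$ a \emph{chain} if its components can be numbered $Y_1,\dots,Y_n$ so that the nodes are the points $p_e=Y_e\cap Y_{e+1}$. Let $g_e\ge1$ be the genus of $Y_e$. A general chain is Petri general by \cite{COP}. An \emph{admissible flag} is a sequence of partitions
$$\emptyset=\lambda^0\subseteq\lambda^1\subseteq\dots\subseteq\lambda^n=(b^k),\qquad\text{with } |\lambda^e/\lambda^{e-1}|\le g_e \text{ for all } e.$$
We number the parts from $0$ to $r$, and set
\begin{equation}\label{cdef}
c^e_i:=g_1+\dots+g_e+i-\lambda^e_i .
\end{equation}
Choose general points $p_0\in Y_1$ and $p_n\in Y_n$. Let $W_e(\lambda)\subseteq\Pic^d(Y_e)$ be the closure of the set of line bundles that have, for every $i$, a section vanishing to order exactly $c_i^{e-1}$ at $p_{e-1}$ and exactly $d-c_i^e$ at $p_e$. Our second theorem is the following.

\begin{thm}\label{main2}
Suppose $X$ is a general chain.
\begin{enumerate}
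\item[(i)] $S^r_d(X)$ maps birationally onto $\bigcup_\lambda W_1(\lambda)\times\dots\times W_n(\lambda)$, where $\lambda$ runs over the admissible flags.
\item[(ii)] The number of components of $S^r_d(X)$ is
$$\sum_\lambda\ \prod_{e\,:\,|\lambda^e/\lambda^{e-1}|=g_e}f^{\lambda^e/\lambda^{e-1}},$$
where $f^{\nu/\mu}$ is the number of standard Young tableaux of shape $\nu/\mu$.
\item[(iii)] Let $\cW$ be the normalization of the closure of the loci $W^r_d(C)$ in the relative Picard variety of $\cX\to B$. Then $\cS\to\cW$ is small, and
$$\cS=\Proj_{\cW}\bigoplus_{m\ge0}\cO_{\cW}(mK_{\cW}).$$
\end{enumerate}
\end{thm}

Thus the answer to Osserman's question is yes for the stable limit. All of Liu's crude components disappear, and so do the refined ones that do not come from admissible flags.

The cases of these theorems that I know to have been studied are theta divisors \cite{Al}, symmetric squares \cite{vO}, and $\rho=1$ on a chain of elliptic curves \cite{CLPT}. There are two limitations. First, I do not know whether a general curve of compact type is Petri general when some component carries three or more nodes, so for such curves the hypothesis of Theorem \ref{main1} remains to be checked. Second, (iii) specifies $S^r_d(X)$ completely, but I do not classify its singularities.

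The main point is to control the singularities along the crude series. In Section \ref{sec:model} we study the degeneration of the diagonal of a Grassmannian under a one-parameter subgroup (see \cite{Br}). A count of cyclic intervals shows that a certain logarithmic volume form has a pole along every component of the special fiber, and this gives a log canonical pair. The form is the one attached to the positroid divisor \cite{KLS}, and a similar use of an anticanonical boundary for Richardson varieties appears in \cite{KS}. In Section \ref{sec:compare} we use Osserman's linked bundles to show that this degeneration is a local model for limit linear series. Section \ref{sec:proof} identifies the components that survive in the canonical model.

\section{Preliminaries}
In this section we collect the results that we quote. We use the terminology of \cite{KM}. A morphism to a smooth variety is \emph{locally stable} if it is flat, its fibers are semi-log canonical, and the canonical class of the total space is $\mathbb Q$-Cartier. This property is preserved by base change \cite{Ko}. The morphism is \emph{stable} if moreover it is projective and the canonical class is relatively ample.

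\begin{itemize}
\item[(M1)] If $(V,\Delta)$ is klt for some effective $\Delta$, then $\bigoplus_m\cO_V(mK_V)$ is finitely generated \cite{BCHM}, \cite[Theorem 92]{KoE}. Whenever this algebra is finitely generated on a normal variety $V$, its $\Proj$ is the unique small modification $V^+\to V$ on which the canonical class is $\mathbb Q$-Cartier and relatively ample \cite[Lemma 6.2]{KM}. Finite generation can be tested on a smooth cover, and the formation of $V^+$ commutes with smooth pullback.
\item[(M2)] Let $x_1,\dots,x_l$ be local coordinates at $0\in B$, and let $V\to B$ be projective and surjective. If $V$ is klt and $(V,\dv(x_1\cdots x_l))$ is log canonical, then $V\to B$ is locally stable near $0$ \cite[Theorem 4.54]{Ko}. (The fiber over $0$ has codimension $l$ by \cite[Theorem 18.22]{FA}.)
\item[(M3)] If in addition the generic fiber has big canonical class, then the canonical model $V^c$ of $V$ over $B$ exists \cite{BCHM}. It is klt, and $V\dashrightarrow V^c$ extracts no divisor. It is also the canonical model of the pair in (M2), since the boundary is pulled back from $B$. So $V^c$ satisfies the hypotheses of (M2), and $V^c\to B$ is stable near $0$.
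\item[(M4)] A rational map over $B$ from a klt variety to a projective $B$-scheme with no rational curves in its fibers is a morphism \cite{HM}.
\item[(M5)] A smooth variety of log general type has a finite automorphism group. The components of a general fiber of a morphism from such a variety are again of log general type \cite[Chapter 11]{Ii}.
\end{itemize}

Next let $(Y,p,q)$ be a very general twice-marked curve of genus $\gamma\ge1$. Fix integers $0\le c_0<\dots<c_r\le d$ and $d\ge y_0>\dots>y_r\ge0$, and put
$$\delta_i:=c_i+y_i-d+\gamma .$$
Let $G^\circ\subseteq G^r_d(Y)$ be the scheme of series whose vanishing orders are exactly the $c_i$ at $p$ and exactly the $y_i$ at $q$.

\begin{itemize}
\item[(T1)] $G^\circ$ is empty or smooth of dimension $\gamma-\sum\delta_i$ \cite{EH,COP}. Suppose all $\delta_i\ge0$. If $\sum\delta_i<\gamma$, then $G^\circ$ is irreducible \cite{COP}. If $\sum\delta_i=\gamma$, then it has $f^{\nu/\mu}$ points, where $\mu_i=i-c_i$ and $\nu_i=\mu_i+\delta_i$, up to a common shift \cite{CP}.
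\item[(T2)] For $L\in\Pic^d(Y)$ there is a unique bijection $\tau=\tau_L:\Z\to\Z$ such that for all $x,y$
\begin{align*}
h^0(L(-xp-yq))&=\#\{j\ge x:\tau(j)\ge y\},\\
h^1(L(-xp-yq))&=\#\{j<x:\tau(j)<y\}.
\end{align*}
Let $\ell(\tau):=\#\{j<j':\tau(j)<\tau(j')\}$. The locus $\{L:\tau_L=\tau\}$ has dimension at most $\gamma-\ell(\tau)$. If $\ell(\tau)\le\gamma$ and $\tau(j)=d-\gamma-j$ for almost all $j$, then its closure is nonempty of exactly this dimension. These are theorems of Pflueger \cite{Pf1,Pf2}, with a change of signs.
\end{itemize}

\begin{lem}\label{twopt}
A component of $G^\circ$ is generically finite over $\Pic^d(Y)$ if and only if all $\delta_i\ge0$. In that case it is birational to its image, and a very general $L$ in the image satisfies $\tau_L(c_i)=y_i$ for all $i$. Otherwise the component is not of log general type.
\end{lem}

\begin{proof}
The space $H^0(L)$ has a basis of sections with vanishing orders $(j,\tau_L(j))$ at $(p,q)$, one for each $j\ge0$ with $\tau_L(j)\ge0$. The torus $T$ that is diagonal in this basis acts on the fiber of $G^\circ$ over $L$. It has at most one fixed point there, namely the span of the basis vectors with $j=c_0,\dots,c_r$. So $T$ acts nontrivially on each positive-dimensional component of the fiber. By (M5), a component of $G^\circ$ that is not generically finite is not of log general type.

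Suppose a component is generically finite, and let $(L,V)$ be a very general point of it. Then $V$ is isolated in its fiber, so it is the fixed point. Hence the component is birational to its image, and $\tau=\tau_L$ maps the set $\{c_i\}$ to the set $\{y_i\}$. Put
$$u^+(j):=\#\{j'>j:\tau(j')>\tau(j)\},\qquad u^-(j):=\#\{j'<j:\tau(j')<\tau(j)\}.$$
Riemann--Roch for $L(-jp-\tau(j)q)$ gives
\begin{equation}\label{RR}
u^-(j)-u^+(j)=j+\tau(j)-d+\gamma .
\end{equation}
The image has dimension $\gamma-\sum\delta_i$, so by (T2)
$$\sum_i\delta_i\ \ge\ \ell(\tau)\ \ge\ \sum_iu^-(c_i)\ =\ \sum_i\delta_i+\sum_iu^+(c_i).$$
Thus every $u^+(c_i)$ is zero. It follows that $\tau(c_i)=y_i$ and $\delta_i=u^-(c_i)\ge0$.

Conversely, suppose all $\delta_i\ge0$ and $\sum\delta_i\le\gamma$. Define $\tau(c_i):=y_i$. On the remaining integers let $\tau$ be the decreasing bijection onto $\Z\setminus\{y_i\}$ that equals $d-\gamma-j$ for $|j|$ large. Counting shows that \eqref{RR} holds for this $\tau$. The numbers $u^+(c_i)$ and $u^-(c_i)$ cannot both be positive, because $\tau$ is decreasing on $\{c_i\}$ and on its complement. So $\ell(\tau)=\sum\delta_i$. Every $L$ with $\tau_L=\tau$ lies in the image of $G^\circ$, so by (T2) this image has the same dimension as $G^\circ$. By (T1), $G^\circ$ is irreducible or finite, and we are done.
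\end{proof}

\section{Degeneration of the diagonal}\label{sec:model}
Let $E$ be a vector space with basis $e_1,\dots,e_N$, where $N>k$. Assign weights $\omega_1\le\dots\le\omega_N$ in $\{-1,0,\dots,d+1\}$ so that each of $0,\dots,d$ occurs exactly once. We write $t^\omega$ for the diagonal matrix with entries $t^{\omega_j}$. We write $E_{<h}$ and $E_{\ge h}$ for the coordinate subspaces with the indicated weights. Put $\Gr:=\Gr(k,E)$, and define
$$\Gamma:=\overline{\{(V,t^\omega V,t):t\ne0\}}\subset\Gr\times\Gr\times\A^1 .$$

\begin{lem}\label{ranks}
If $(V,V',0)\in\Gamma$, then for every $h$ the coordinate projections satisfy
$$\rk(V\to E_{<h})+\rk(V'\to E_{\ge h})\le k .$$
\end{lem}

\begin{proof}
The point is the limit of a $\C((s))$-point $(\tilde V,t^\omega\tilde V,t)$, where $t$ has some order $\nu>0$ in $s$. By the theory of elementary divisors, there is a basis $v_1,\dots,v_k$ of $\tilde V\cap E[[s]]$ such that suitable multiples $v_i'=s^{-n_i}t^\omega v_i$ form a basis of $t^\omega\tilde V\cap E[[s]]$. If $v_i$ modulo $s$ has nonzero projection to $E_{<h}$, then $n_i<h\nu$. If $v_i'$ modulo $s$ has nonzero projection to $E_{\ge h}$, then $n_i\ge h\nu$. No index can do both.
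\end{proof}

Let $\Gamma^\circ\subseteq\Gamma$ be the open set where either $t\ne0$, or both $V\to E_{<d+1}$ and $V'\to E_{\ge0}$ are injective. Let $U^+$ and $U^-$ be the groups of matrices $u$ such that $u-1$ strictly raises, respectively lowers, weights. We identify a $k$-subset $I\subseteq\{0,\dots,d\}$ with the set of indices of the basis vectors having these weights. Let $C_I^\pm\subset\Gr$ be the $U^\pm$-orbit of the corresponding coordinate subspace. These are Schubert cells, and
\begin{equation}\label{dimcell}
\dim(C^+_I\times C^-_{I'})=\dim\Gr-\Big(\sum_{i\in I}\omega_i-\sum_{i\in I'}\omega_i\Big).
\end{equation}

Suppose $(V,V',0)\in\Gamma^\circ$. Lemma \ref{ranks} with $h=0$ and $h=d+1$ gives $V\subseteq E_{\ge0}$ and $V'\subseteq E_{<d+1}$. So $(V,V')\in C^+_I\times C^-_{I'}$ for some $k$-subsets $I,I'$ of $\{0,\dots,d\}$. The other values of $h$ say that $I\ge I'$ term by term. By \eqref{dimcell}, each component of the divisor $\{t=0\}$ in $\Gamma^\circ$ is the closure of one of the sets
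$$D_I:=C_I^+\times C_I^- .$$

Near $D_I$ there are explicit coordinates. Let $V$ be spanned by the vectors $e_i+\sum_{j\notin I}z_{ij}e_j$ for $i\in I$, and use coordinates $z'_{ij}$ in the same way for $V'$. The graph is given by $z'_{ij}=t^{\omega_j-\omega_i}z_{ij}$. Its closure in this chart is the affine space with coordinates
\begin{equation}\label{chart}
t,\qquad z_{ij}\ \ (\omega_j>\omega_i),\qquad z'_{ij}\ \ (\omega_j<\omega_i),
\end{equation}
and $D_I$ is the hyperplane $t=0$. Hence $\Gamma\to\A^1$ is smooth along $D_I$, and $z_{ij}$ vanishes on $D_I$ to order $(\omega_i-\omega_j)_+$. Here $x_+:=\max(x,0)$.

A \emph{cyclic interval} is a subset of $\{1,\dots,N\}$ consisting of $k$ elements that are consecutive modulo $N$. There are $N$ of them.

\begin{lem}\label{count}
For every $k$-subset $I\subset\{1,\dots,N\}$ and every final segment $H$ of $\{1,\dots,N\}$,
$$\sum_{J\text{ cyclic}}\big(|I\cap H|-|J\cap H|\big)_+=|I\cap H|\cdot|I^c\cap H^c| .$$
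\end{lem}

\begin{proof}
We may assume $H$ and $H^c$ are nonempty. Put $x=|I\cap H|$ and $w=|H^c|-k$, so that the right side is $x(x+w)$. As $J$ moves around the circle, $|J\cap H|$ takes its minimum value $m=(-w)_+$ exactly $|w|+1$ times. It takes each value strictly between $m$ and its maximum $\min(k,|H|)$ twice. So for $m\le y<x$ there are $w+1+2y$ intervals with $|J\cap H|\le y$. The left side is therefore
$$\sum_{y=m}^{x-1}(w+1+2y)=x(x+w)-m(m+w)=x(x+w).\qedhere$$
\end{proof}

We write $p_J$ for the Pl\"ucker coordinates on $\Gr$. The next lemma is well known, and we include its short proof.

\begin{lem}\label{form}
There is a top form $\Omega$ on $\Gr$ that is a wedge product of logarithmic differentials of rational functions, and whose divisor is $-\sum_{J\text{ cyclic}}\dv(p_J)$.
\end{lem}

\begin{proof}
Write $V$ as the row space of $(\mathrm{Id}_k\mid Z)$, and number the rows of $Z=(\zeta_{ij})$ from the bottom. Let $\Delta_{ij}$ be the minor of $Z$ of size $\min(i,j)$ with consecutive rows ending at $i$ and consecutive columns ending at $j$. Put $\Delta_{i0}=\Delta_{0j}=1$. Then $\Delta_{ij}$ involves only the $\zeta_{i'j'}$ with $i'\le i$ and $j'\le j$, and $\partial\Delta_{ij}/\partial\zeta_{ij}=\pm\Delta_{i-1,j-1}$. Hence
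$$\Omega:=\bigwedge_{i,j}d\log\Delta_{ij}=\pm\bigwedge_{i,j}d\zeta_{ij}\Big/\prod_{i=k\text{ or }j=N-k}\Delta_{ij}.$$
Up to sign, the $N-1$ minors in the denominator are the ratios $p_J/p_{\{1,\dots,k\}}$ for the cyclic intervals $J\neq\{1,\dots,k\}$. Since the canonical bundle of $\Gr$ is $\cO(-N)$, the form also has a simple pole along $p_{\{1,\dots,k\}}=0$.
\end{proof}

\begin{prop}\label{model}
Let $\widetilde\Gamma$ be the normalization of $\Gamma^\circ$. Then the small modification $\Gamma^+\to\widetilde\Gamma$ of (M1) exists. The variety $\Gamma^+$ is klt, and $(\Gamma^+,\dv t)$ is log canonical. The union of the $D_I$ is dense in the divisor $\{t=0\}$ of $\Gamma^+$.
\end{prop}

\begin{proof}
Pull back $\Omega$ from the first factor, and consider $\Omega':=\Omega\wedge d\log t$. As a wedge product of logarithmic differentials, $\Omega'$ has at most a simple pole along every divisor over $\widetilde\Gamma$. We claim that it does have a pole along each $D_I$.

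In the chart \eqref{chart}, $\Omega$ is a constant multiple of $\bigwedge dz_{ij}\big/\prod_{J\text{ cyclic}}(p_J/p_I)$. For $h\in\Z$ put $H_h=\{j:\omega_j\ge h\}$. The form $\bigwedge dz_{ij}\wedge dt$ vanishes on $D_I$ to order
$$\sum_{i\in I,\ j\notin I}(\omega_i-\omega_j)_+=\sum_h|I\cap H_h|\cdot|I^c\cap H_h^c| .$$
On the other hand, $p_J/p_I$ is a signed sum of monomials $\prod z_{i,\pi(i)}$, one for each bijection $\pi:I\setminus J\to J\setminus I$. Such a monomial vanishes to order
$$\sum_h\#\{i: i\in H_h,\ \pi(i)\notin H_h\}\ \ge\ \sum_h\big(|I\cap H_h|-|J\cap H_h|\big)_+ .$$
By Lemma \ref{count}, the denominator vanishes at least to the order of the numerator. So $\Omega'$ has order at most $-1$ along $D_I$, as claimed.

Let $H$ be the effective Cartier divisor of $t\prod_{J\text{ cyclic}}p_J$ on $\widetilde\Gamma$, and let $\Delta$ be its reduction. We have shown that $\dv\Omega'=-\Delta$. Thus $K_{\widetilde\Gamma}+\Delta\sim0$, and the bound on the poles of $\Omega'$ says that $(\widetilde\Gamma,\Delta)$ is log canonical. The complement of $\Delta$ is smooth, so $(\widetilde\Gamma,\Delta-\epsilon H)$ is klt for small rational $\epsilon>0$. By (M1), $\Gamma^+$ exists.

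Since $\Gamma^+\to\widetilde\Gamma$ is small, the strict transforms of these two pairs are again log canonical and klt, respectively. Both $K_{\Gamma^+}$ and $\dv t$ are $\mathbb Q$-Cartier, and $\dv t\le\Delta$, so we may decrease the boundaries to $\dv t$ and to $0$. The last assertion follows from smallness as well.
\end{proof}

\section{Comparison with limit linear series}\label{sec:compare}
Throughout this section $X$ is Petri general. We show that, up to smooth morphisms, the family of limit linear series is a product of copies of $\Gamma^\circ$, one for each node.

For each node $p_e$, let $t_e$ be an equation for the divisor in $B$ along which $p_e$ persists. The $t_e$ are part of a system of local coordinates $x_1,\dots,x_l$ at $0$. The node divides $X$ into two connected curves $X_e'$ and $X_e''$. Correspondingly, on the smooth variety $\cX$ we have $\dv t_e=\cX_e'+\cX_e''$. Twisting by these divisors identifies the relative Picard varieties of all multidegrees of total degree $d$. Call this common smooth projective $B$-scheme $P$. Its fiber over $0$ is $\prod_v\Pic^d(Y_v)$.

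Fix a Poincar\'e bundle. For each $v$, let $\cL_v$ be its twist that has, for every node, total degree $-1$ on the side not containing $Y_v$. Suppose $p_e$ joins $Y_v\subseteq X'_e$ to $Y_w\subseteq X_e''$. Then
$$\cL_{e,j}:=\cL_v((j+1)\cX_e'),\qquad -1\le j\le d+1,$$
runs from $\cL_v$ to $\cL_w$. There are maps $\cL_{e,j}\to\cL_{e,j+1}$ vanishing along $\cX_e'$, and maps in the other direction vanishing along $\cX_e''$. Their composition is $t_e$.

Choose a divisor $D=\sum_vD_v$ on $\cX$, where $D_v$ is a sum of very many disjoint sections through smooth points of $X$ on $Y_v$. The direct images $E_v$ and $E_{e,j}$ of $\cL_v(D)$ and $\cL_{e,j}(D)$ are vector bundles on $P$ of rank $N=d+\deg D+1-g$, and they commute with base change. The following normal form is the one used for linked Grassmannians in \cite[Appendix A]{Os}.

\begin{lem}\label{basis}
Near any point of $P$ over $0$, there are bases of $E_v$ and $E_w$ in which the map $E_v\to E_w$ is $t_e\cdot t_e^{\omega}$, with $\omega$ as in Section \ref{sec:model}. Over $0$ and for $0\le h\le d+1$, the vectors of weight at least $h$ in $E_v$ span the sections that vanish on $X_e''$ and vanish to order at least $h+1$ at $p_e$ on $X_e'$. The vectors of weight at most $d-h$ in $E_w$ have the symmetric description.
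\end{lem}

\begin{proof}
We choose vectors at the given point and extend them to a neighborhood. For $0\le j\le d$, take one vector of $E_{e,j}$ that does not vanish at $p_e$. In $E_{e,-1}$, take vectors restricting to a basis of the sections on $X_e''$. In $E_{e,d+1}$, take vectors restricting to a basis of the sections on $X'_e$. Give weight $j$ to the vectors chosen in $E_{e,j}$.

Transport all these vectors to $E_v=E_{e,-1}$. Over $0$, a vector of weight $j\in\{0,\dots,d\}$ then vanishes on $X_e''$, and to order exactly $j+1$ at $p_e$ on $X_e'$. The vectors of weight $d+1$ give a basis of the sections that vanish on $X_e''$ and to order at least $d+2$ at $p_e$. So we obtain a basis of $E_v$ with the stated property, and similarly for $E_w$. A basis vector of weight $j$ in $E_v$ has been moved $j+1$ steps backward, so it maps to $t_e^{j+1}$ times the corresponding basis vector of $E_w$.
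\end{proof}

Let $A$ be the fiber product over $P$ of the Grassmann bundles $\Gr(k,E_v)$. For a smooth fiber $C$ of $\cX$, the variety $G^r_d(C)$ embeds diagonally in $A$. Let $\cG\subseteq A$ be the closure of the union of these varieties. It is projective over $B$.

A linear series $(L^v,V^v)$ of degree $d$ on $Y_v$ determines a subspace of $E_v$. Namely, $\cL_v$ restricts on $Y_v$ to $L^v(\sum_{p_e\in Y_v}p_e)$, so the sections in $V^v$ vanish at the nodes and can be extended by zero. Hence any collection of series on the $Y_v$ gives a point of $A$.

Every point of $\cG$ over $0$ arises in this way. To see this, approach the point along an arc, and take the limit of the linear series in the twist that has degree $d$ on $Y_v$ and degree $0$ on the other components. This limit restricts injectively to $Y_v$. The natural map from that twist to $\cL_v$ is nonzero on $Y_v$ and zero on the other components, so it carries this limit isomorphically to the limit in $E_v$.

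Suppose the vanishing sequences at $p_e$ are $a'$ on $Y_v$ and $a''$ on $Y_w$. By Lemma \ref{basis}, the corresponding pair of subspaces lies in
\begin{equation}\label{cells}
C^+_{I_e}\times C^-_{I'_e},\qquad\text{where } I_e=\{a_i'\} \text{ and } I_e'=\{d-a_i''\}.
\end{equation}
Let $\Gamma_B$ be the pullback of $\prod_e\Gamma^\circ$ along the smooth map $(t_e)_e:B\to\prod_e\A^1$, and put $U:=\prod_e(U^+\times U^-)$.

\begin{prop}\label{smooth}
Every refined series is a point of $\cG$. For every $x\in\cG$ over $0$, there is a smooth $B$-morphism from a neighborhood of $(1,x)$ in $U\times\cG$ to $\Gamma_B$. Over $0$, the refined series form the preimage of the union of the sets $\prod_eD_{I_e}$.
\end{prop}

\begin{proof}
Let $x$ be either a point of $\cG$ over $0$ or a refined series. Near $x$, define a closed subscheme $\cG'\subseteq A$ by the following conditions on $(V_v)_v$:
\begin{itemize}
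\item[(a)] $V_v$ vanishes along $D_v$, for every $v$;
\item[(b)] $(V_v,V_w,t_e)\in\Gamma$ in the bases of Lemma \ref{basis}, for every $e$.
\end{itemize}
Over smooth curves these conditions define $G^r_d$, so $\cG\subseteq\cG'$. In both cases $x\in\cG'$, and by \eqref{cells} its image in $\Gamma$ lies in $\Gamma^\circ$.

An element $u\in U^+$ acts on $\Gr\times\Gr\times\A^1$ by $(u,\,t^\omega ut^{-\omega})$, and an element $u\in U^-$ acts by $(t^{-\omega}ut^\omega,\,u)$. These automorphisms are regular at $t=0$ and preserve $\Gamma$. At $t=0$ they are $(u,1)$ and $(1,u)$. Applying them to the pairs $(V_v,V_w)$, and recording the $k\deg D$ local equations in (a), we get a map
$$\Psi:U\times A\longrightarrow\prod_e(\Gr\times\Gr)\times B\times\A^{k\deg D}.$$
It is defined near $(1,x)$, and there $\Psi^{-1}(\Gamma_B\times0)=U\times\cG'$.

We show that $\Psi$ is smooth at $(1,x)$. The directions along $U$ map onto the tangent space of
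$$O:=\prod_e(C^+_{I_e}\times C^-_{I'_e})\times\{0\}\times\{0\}.$$
So it is enough to show that $\Psi(1,\cdot)$ is transverse to $O$. By Lemma \ref{basis}, the scheme-theoretic preimage of $O$ in $A$ is the product of the schemes of linear series on the $Y_v$ with exactly the vanishing sequences of $x$. Since $X$ is Petri general, it is smooth of dimension $\rho-\eta$, where
$$\eta:=\sum_e\sum_i(a_i'+a''_{r-i}-d).$$
Let $n$ be the number of components of $X$, so that there are $n-1$ nodes. Then $\dim A=l+g+nk(N-k)$. By \eqref{dimcell}, the codimension of $O$ is $(n-1)k(N-k)+\eta+l+k\deg D$. The difference is
$$g+k(N-\deg D-k)-\eta=\rho-\eta .$$
This proves transversality.

Hence $U\times\cG'\to\Gamma_B$ is smooth near $(1,x)$. It follows that $\cG'$ is reduced near $x$, and that its part over the smooth curves is dense. So $\cG'=\cG$ near $x$. The last assertion follows from \eqref{cells}.
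\end{proof}

\begin{cor}\label{small}
After shrinking $B$, the normalization of $\cG$ has a small modification $\cG^+$ as in (M1). It is klt, the pair $(\cG^+,\dv(x_1\cdots x_l))$ is log canonical, and $\cG^+\to B$ is projective and locally stable. This morphism is smooth over the smooth curves and along the refined series. The refined series are dense in its fiber over $0$.
\end{cor}

\begin{proof}
Normalization, the construction in (M1), and the properties of being klt and log canonical are compatible with products and with smooth morphisms. So the statements hold near the fiber over $0$ by Propositions \ref{model} and \ref{smooth}, together with (M2). Since $\cG\to B$ is proper, they hold everywhere after shrinking $B$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The generic fiber of $\cG^+\to B$ is of general type. Let $\cS$ be the canonical model of $\cG^+$ over $B$. By Corollary \ref{small} and (M3), $\cS$ is klt and $\cS\to B$ is stable. By the invariance of plurigenera \cite{Siu}, its fiber over a smooth curve $C$ is the canonical model of $G^r_d(C)$. Any smoothing of $X$ is locally pulled back from $B$, and stable limits are unique \cite{Ko}, so its stable limit is $\cS_0$. By (M4), the rational map $\cS\dashrightarrow P$ is a morphism.

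To study $\cS_0$, choose a smooth curve $B'\subset B$ through $0$ whose other points correspond to smooth curves. Let $\cG_{B'}^+$ and $\cS_{B'}$ be the restrictions. Both are locally stable over $B'$ with normal general fiber. So both are normal, and each forms a log canonical pair with its fiber $F$ over $0$. Away from $F$, both have canonical singularities.

On either variety, therefore, the sections of $m(K+F)$ are the rational $m$-canonical forms with the following property: they have a pole of order at most $m$ along each divisorial valuation lying over $0$, and no pole along the other divisorial valuations centered over $B'$. This description depends only on the function field. Hence $\cS_{B'}$ is the canonical model of $\cG^+_{B'}$.

In particular, $\cG^+_{B'}\dashrightarrow\cS_{B'}$ extracts no divisor. By Corollary \ref{small}, each component of $\cS_0$ is then the birational transform of a refined stratum $\Sigma$. Let $\overline\Sigma$ be the normalization of the closure of $\Sigma$ in $\cG^+$. Since $\Sigma$ is not contracted, the pluricanonical sections on $\cG^+_{B'}$ define a birational map on it. So the restriction of $K_{\cG^+}$ to $\overline\Sigma$ is big. This restriction is $K_{\overline\Sigma}+R$, where $R$ is the conductor. The pair $(\overline\Sigma,R)$ is log canonical, and $R$ is disjoint from the smooth open set $\Sigma$.

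Take a log resolution $\Sigma'\to\overline\Sigma$ that is an isomorphism over $\Sigma$, and such that $R':=\Sigma'\setminus\Sigma$ is a normal crossing divisor. Then $K_{\Sigma'}+R'$ is the sum of the pullback of $K_{\overline\Sigma}+R$ and an effective divisor. It is therefore big, which means that $\Sigma$ is of log general type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We keep the notation of the previous proof. Suppose a refined stratum is generically finite over $P_0$. Its center on $\cS_{B'}$ maps onto its image in $P_0$, so this center has dimension $\rho$. Thus the stratum gives a component of $\cS_0$.

Now consider any refined stratum. For $0<e<n$, let $c^e$ be its vanishing sequence at $p_e$ on $Y_{e+1}$. A general member is unramified at the general points $p_0$ and $p_n$, so we put $c^0_i=i$ and $c^n_i=d-r+i$. Define weakly decreasing integer sequences $\lambda^e$ by \eqref{cdef}. Then $\lambda^0=0$ and $\lambda^n=(b^k)$.

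A dense open subset of the stratum is a product of components of the schemes $G^\circ$ of Section 2. For the factor coming from $(Y_e,p_{e-1},p_e)$ we have
$$c_i=c_i^{e-1},\qquad y_i=d-c_i^e,\qquad \delta_i=\lambda_i^e-\lambda_i^{e-1}.$$

Assume first that $X$ is very general. By Lemma \ref{twopt}, the stratum is generically finite over $P_0$ exactly when $\lambda^{e-1}\subseteq\lambda^e$ for all $e$. In this case the flag is admissible, by the dimension formula in (T1). Otherwise the open subset is not of log general type. Then neither is the stratum, and by Theorem \ref{main1} it is contracted.

Conversely, let $\lambda$ be an admissible flag. The numbers $c^e_i$ increase strictly in $i$ and weakly in $e$, so they lie between $0$ and $d$. The corresponding schemes $G^\circ$ are nonempty, by the proof of Lemma \ref{twopt}. So the components of $\cS_0$ correspond to the components of the products $\prod_eG^\circ$, taken over all admissible flags. Part (ii) now follows from (T1).

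By Lemma \ref{twopt}, each of these components maps birationally onto a component of $\prod_eW_e(\lambda)$. A very general point $(L^e)_e$ of the image determines the flag, by the recursion
$$c^e_i=d-\tau_{L^e}(c_i^{e-1}).$$
It then determines the series, as the torus-fixed points in the proof of Lemma \ref{twopt}. So different components have different images, and (i) follows.

The properties of the refined strata used here are generic finiteness, birationality and distinctness of the images. They are constructible conditions on $X$, and there are finitely many strata. The torus argument for the failure of log general type applies to any chain. So (i) and (ii) hold for general $X$.

Finally, $\cS\to\cW$ is birational. For a general curve $C$, the locus in $G^r_d(C)$ where $h^0=k+j$ has codimension $j(b+j)$, which is at least $2$ for $j\ge1$. So no exceptional divisor of $\cS\to\cW$ dominates $B$. By (i), the exceptional locus meets $\cS_0$ in dimension less than $\rho$, and after shrinking $B$ the same holds in every fiber. So there is no other exceptional divisor. Hence $\cS\to\cW$ is small. Since $K_{\cS}$ is relatively ample, (iii) follows from \cite[Lemma 6.2]{KM}.
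\end{proof}

We end with three examples.

\begin{ex}
Let $X=Y\cup Z$ have two components, of genera $g_Y$ and $g_Z$. An admissible flag is a single partition $\lambda\subseteq(b^k)$ with
$$g_Y-\rho\le|\lambda|\le g_Y .$$
It gives $f^\lambda$ components if $|\lambda|=g_Y$, it gives $f^{(b^k)/\lambda}$ components if $|\lambda|=g_Y-\rho$, and it gives one component otherwise. For $k=b=1$ we recover the two components $\Theta_Y\times\Pic(Z)$ and $\Pic(Y)\times\Theta_Z$ of the limit of the theta divisor.
\end{ex}

\begin{ex}
Let $X$ be a general chain of $g$ elliptic curves. An admissible flag is a filling of the $k\times b$ rectangle by distinct elements of $\{1,\dots,g\}$, increasing along rows and columns. So $S^r_d(X)$ has $\binom g\rho f^{(b^k)}$ components. Each is birational to the product of the $\rho$ elliptic curves whose labels are not used. For $\rho=1$ these are the elliptic components found in \cite{CLPT}.
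\end{ex}

\begin{ex}
The small modification in Section \ref{sec:model} cannot be avoided. Liu's example of a crude component has $r=1$, $d=2$ and $a'=a''=(1,2)$, on two rational curves. The Eisenbud--Harris family in this example is the closure of the graph of $t^\omega$ on $\Gr(2,3)\cong\mathbb P^2$, with three consecutive weights. In suitable coordinates it is the closure of
$$[x_0:x_1:x_2]\mapsto[x_0':x_1':x_2']=[x_0:tx_1:t^2x_2].$$
The crude series in question is the origin of the chart $x_2=x_0'=1$. There the closure is defined by
$$\rk\begin{pmatrix}x_0&t&x_1\\ t&x_2'&x_1'\end{pmatrix}\le1 .$$
This is the cone over a cubic scroll, which is not $\mathbb Q$-Gorenstein. Osserman's space replaces the vertex by a divisor, which is Liu's crude component. The modification of (M1) replaces it by a line.
\end{ex}

\begin{thebibliography}{99}
\bibitem{Al} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).
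\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, I}, Springer, 1985.
\bibitem{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010).
\bibitem{Br} M. Brion, \emph{Lectures on the geometry of flag varieties}, Topics in cohomological studies of algebraic varieties, Birkh\"auser, 2005.
\bibitem{CLPT} M. Chan, A. L\'opez Mart\'in, N. Pflueger and M. Teixidor i Bigas, \emph{Genera of Brill--Noether curves and staircase paths in Young tableaux}, Trans. Amer. Math. Soc. \textbf{370} (2018).
\bibitem{COP} M. Chan, B. Osserman and N. Pflueger, \emph{The Gieseker--Petri theorem and imposed ramification}, Bull. Lond. Math. Soc. \textbf{51} (2019).
\bibitem{CP} M. Chan and N. Pflueger, \emph{Euler characteristics of Brill--Noether varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021).
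\bibitem{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. \textbf{85} (1986).
\bibitem{HM} C. Hacon and J. McKernan, \emph{On Shokurov's rational connectedness conjecture}, Duke Math. J. \textbf{138} (2007).
\bibitem{Ii} S. Iitaka, \emph{Algebraic geometry}, Graduate Texts in Mathematics 76, Springer, 1982.
\bibitem{KLS} A. Knutson, T. Lam and D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013).
\bibitem{KoE} J. Koll\'ar, \emph{Exercises in the birational geometry of algebraic varieties}, Analytic and algebraic geometry, IAS/Park City Math. Ser. 17, 2010.
\bibitem{Ko} J. Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.
\bibitem{FA} J. Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).
\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
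\bibitem{KS} S. Kumar and K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014).
\bibitem{Liu} F. Liu, \emph{Moduli of crude limit linear series}, Int. Math. Res. Not. (2009).
\bibitem{MO} J. Murray and B. Osserman, \emph{Linked determinantal loci and limit linear series}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem{Os} B. Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006).
\bibitem{Pf1} N. Pflueger, \emph{Versality of Brill--Noether flags and degeneracy loci of twice-marked curves}, arXiv:2103.10969.
\bibitem{Pf2} N. Pflueger, \emph{Transmission permutations and Demazure products in Hurwitz--Brill--Noether theory}, arXiv:2604.03895.
\bibitem{Siu} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998).
\bibitem{vO} M. van Opstall, \emph{Stable degenerations of symmetric squares of curves}, Manuscripta Math. \textbf{119} (2006).
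\end{thebibliography}

\end{document}
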